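# Compact sequential spaces of every order up to ω+1 from 𝔟 = 𝔠

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $\mathfrak b=\mathfrak c$, we construct compact Hausdorff spaces of every sequential order $\alpha\le\omega+1$. The best value previously known under this hypothesis, under Martin's Axiom, or under the Proper Forcing Axiom was 4. This answers negatively the question whether PFA imposes a finite bound on the sequential order of compact spaces. The proof combines the three-space argument of Martínez-Cervantes for dual balls with a construction governed by a finite tree of types.

## 1. Introduction

All spaces are Hausdorff. For a subset $A$ of a space $K$, put $S_0(A)=A$, let $S_{\alpha+1}(A)$ be the set of limits of convergent sequences from $S_\alpha(A)$, and take unions at limit ordinals. The *sequential order* $\operatorname{so}(K)$ is the least $\alpha$ such that $S_\alpha(A)=\overline A$ for all $A\subseteq K$. It exists exactly when $K$ is sequential. The space is *Fréchet* if $\operatorname{so}(K)\le1$.

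The problem of which values occur for compact spaces goes back to Arhangel'skiĭ and Franklin [1]. To my knowledge, the best previous results are these.

- In ZFC the largest known value is 2. It is attained by the one-point compactification of the Mrówka space of a maximal almost disjoint family.
- Under CH every value up to $\omega_1$ occurs (Baškirov [4]; see also Kannan [11]). Gaspar-Arreola, Hernández-Hernández and Hrušák [10] obtained $\omega_1$ from a parametrized diamond principle. These hypotheses fail under $\mathrm{MA}+\neg\mathrm{CH}$.
- Under $\mathfrak b=\mathfrak c$, and hence under MA or PFA, Dow [6] obtained order 4. He also identified obstructions to extending his construction.
- Under PFA, a compact scattered sequential space of height at most $\omega_1$ has sequential order at most $\omega$ (Dow and Tokgöz [9], following Dow [7]).

Balogh [3] proved that under PFA every compact space of countable tightness is sequential. It has remained open whether, under PFA, a fixed finite number of sequential closures always suffices. See [6, 7] and the account in [2, §1]. We show that no finite number suffices, and neither does $\omega$.

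**Theorem A.** *Assume $\mathfrak b=\mathfrak c$. For every ordinal $\alpha$ with $1\le\alpha\le\omega+1$ there is a separable compact space of sequential order exactly $\alpha$. It can be taken scattered of finite height if $\alpha<\omega$, and scattered of countable height if $\alpha=\omega$.*

In particular, the bound $\omega$ in the Dow–Tokgöz theorem cannot be replaced by any finite number.

**Theorem B.** *Assume $\mathfrak b=\mathfrak c$. If $1\le\alpha<\omega$ or $\alpha=\omega+1$, there is a Banach space whose dual ball, in the weak\* topology, has sequential order exactly $\alpha$.*

Under this hypothesis Theorem B was known for $\alpha\le4$ [12, Corollary 11], as a consequence of Dow's example.

**Method.** In Dow's example the Cantor–Bendixson level of a point equals its sequential order over the isolated points. This determines the order of the space, but it severely restricts the construction.

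We obtain the upper bound instead from the key idea of Martínez-Cervantes [12]: lift iterated sequential closures through a quotient map, then finish inside a fibre. We may therefore let new clopen sets split points constructed earlier, provided the fibres stay Fréchet. A finite tree of types records the disjointness that must still be preserved. The diagonalization using $\mathfrak b$ is the standard one of van Douwen [5], also used in [6].

The hypothesis $\mathfrak b=\mathfrak c$ says that every family of fewer than $\mathfrak c$ functions in $\omega^\omega$ is eventually dominated by one function. It implies that $\mathfrak c$ is regular. Below, "almost all" means "all but finitely many".

## 2. The fibre argument

The first lemma is from [12, Lemma 3]. The second is the topological form of the proof of [12, Theorem 1].

**Lemma 1.** *If $f:K\to L$ is continuous and $K$ is sequentially compact, then $f(S_n(A))=S_n(f(A))$ for all $A\subseteq K$ and $n<\omega$.*

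*Proof.* By induction it suffices to treat $n=1$. Continuity gives one inclusion. Conversely, suppose $a_i\in A$ and $f(a_i)\to p$. A subsequence of $(a_i)$ converges to some $a\in S_1(A)$, and $f(a)=p$. ∎

**Lemma 2.** *Let $K$ be compact and sequentially compact, let $f:K\to L$ be continuous, and let $m,n<\omega$. If $\operatorname{so}(L)\le m$ and every fibre of $f$ has sequential order at most $n$, then $\operatorname{so}(K)\le m+n$.*

*Proof.* Let $x\in\overline A$ and $\Phi=f^{-1}(f(x))$. For every closed neighbourhood $U$ of $x$, Lemma 1 gives
$$f(x)\in\overline{f(A\cap U)}=S_m(f(A\cap U))=f(S_m(A\cap U)).$$
Thus $U$ meets $\Phi\cap S_m(A)$. Closed neighbourhoods form a base at $x$, so
$$x\in\overline{\Phi\cap S_m(A)}=S_n(\Phi\cap S_m(A))\subseteq S_{m+n}(A).\qquad∎$$

Write $K^{(j)}$ for the $j$th Cantor–Bendixson derivative. The space $K$ has *finite height* if $K^{(j)}=\emptyset$ for some $j<\omega$.

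**Lemma 3.** *Let $f:K\to L$ be continuous and $a,b<\omega$. If $L^{(a)}=\emptyset$ and every fibre has empty $b$th derivative, then $K^{(ab)}=\emptyset$.*

*Proof.* We show by induction that $K^{(jb)}\subseteq f^{-1}(L^{(j)})$. Assume this for $j$, and let $p$ be isolated in $L^{(j)}$. Then $K^{(jb)}\cap f^{-1}(p)$ is open in $K^{(jb)}$ and has empty $b$th derivative. It therefore misses $K^{((j+1)b)}$. ∎

We use two standard facts. First, compact scattered spaces are sequentially compact. Second, for a set $\Gamma$ and $m<\omega$, the space
$$[\Gamma]^{\le m}=\{a\subseteq\Gamma:|a|\le m\}\subseteq 2^\Gamma$$
is compact and has empty $(m+1)$st derivative. It is also Fréchet, being homeomorphic to a weakly compact subset of $\ell_2(\Gamma)$.

## 3. Systems of generators

Fix an integer $N\ge1$ and a point $u\in\beta\omega\setminus\omega$. Closures in this section are taken in $\beta\omega$. Recall that open subsets of $\beta\omega$ have clopen closures, and that disjoint open sets have disjoint closures.

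Let $\Sigma$ be the finite tree of words of length at most $N$ over an alphabet with $N$ letters. For a nonempty word $\tau$, let $\tau^-$ be $\tau$ with its last letter removed. We call $\tau$ a *child* of $\tau^-$.

### Generators

A *generator* $x$ carries the following data.

**(a)** A word $t(x)\in\Sigma$, its *type*. The length of $t(x)$ is the *level* $\ell(x)$.

**(b)** A set $F(x)\subseteq\Sigma$ of words extending $t(x)$ such that:

- $t(x)\in F(x)$;
- if $\tau\in F(x)$ and $\tau\ne t(x)$, then $\tau^-\in F(x)$;
- every $\sigma\in F(x)$ of length less than $N$ has at least $N-\ell(x)$ children in $F(x)$.

**(c)** A decreasing sequence $(B_x^m)_{m<\omega}$ of nonempty clopen subsets of $\beta\omega$ that do not contain $u$. We write $B_x=B_x^0$ and call $Z_x=\bigcap_mB_x^m$ the *core* of $x$.

The generators of level 0 are the integers $i\in\omega$, with empty type, $F(i)=\Sigma$ and $B_i^m=\{i\}$.

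A generator $y$ of positive level must come with distinct generators $y_n$ ($n<\omega$) of type $t(y)^-$, called its *columns*, and integers $m_n$. We require that the sets $V_n^y=B_{y_n}^{m_n}$ be pairwise disjoint and that
$$B_y^m=\overline{\bigcup_{n\ge m}V_n^y}.$$
Then $B_y^m$ is the disjoint union of $V_m^y$ and $B_y^{m+1}$. Consequently
$$B_y^m=Z_y\sqcup\bigsqcup_{n\ge m}V_n^y.\tag{1}$$

### Systems

A *system* is a set $\mathcal G$ of generators that contains $\omega$, contains the columns of its members, and satisfies the following for all distinct $x,w\in\mathcal G$.

**(S1)** If $t(w)\in F(x)$, then $Z_w\cap B_x=\emptyset$.

**(S2)** If $\ell(w)>0$ and $t(w)^-\in F(x)$, then $Z_x\subseteq Z_w$ or $Z_x\cap Z_w=\emptyset$.

**(S3)** If $\ell(x),\ell(w)>0$ and $t(x)^-=t(w)^-$, then $Z_x\cap Z_w=\emptyset$.

Thus $F(x)$ lists types whose cores must stay outside $B_x$, apart from $Z_x$ itself. Cores of other types may be split by $B_x$.

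The set $\omega$ is a system. The union of a chain of systems is a system.

**Lemma 4.** *Let $x,w$ belong to a system. Suppose that $t(w)\in F(x)$, or that $\ell(w)>0$ and $t(w)^-\in F(x)$. Then each $B_w^m$ either contains $Z_x$ or is disjoint from it.*

*Proof.* Fix $x$ and use induction on $\ell(w)$. Suppose first that $t(w)=t(x)$. Then either $w=x$, or $Z_x\cap B_w=\emptyset$ by (S1) with the roles exchanged.

In all other cases $\ell(w)>0$ and $t(w)^-\in F(x)$. By the induction hypothesis applied to the columns of $w$, each $V_n^w$ contains $Z_x$ or misses it. By (S2), the same holds for $Z_w$. Now apply (1). ∎

The next lemma is the main step.

**Lemma 5.** *Let $\mathcal G$ be a system with $|\mathcal G|<\mathfrak b$. Let $x_n$ $(n<\omega)$ be distinct members of $\mathcal G$ of the same level $k<N$. Then there is a generator $y$ of level $k+1$, possibly already in $\mathcal G$, such that $\mathcal G\cup\{y\}$ is a system and $Z_{x_n}\subseteq B_y$ for infinitely many $n$.*

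*Proof.* Since $\Sigma$ is finite, we may pass to a subsequence and assume that $t(x_n)=\theta$ and $F(x_n)=F$ for all $n$.

**Step 1: thinning the sequence.** For $w\in\mathcal G$, say that the sequence

- *converges to* $w$ if every $B_w^m$ contains $Z_{x_n}$ for almost all $n$;
- *avoids* $w$ if some $B_w^m$ misses $Z_{x_n}$ for almost all $n$.

Both properties pass to subsequences. For $\sigma\in F$ of length less than $N$, put
$$\mathcal W_\sigma=\{w\in\mathcal G:\ell(w)>0,\ t(w)^-=\sigma\}.$$

Suppose the sequence does not avoid some $w\in\mathcal W_\sigma$. Then every $B_w^m$ meets $Z_{x_n}$ for infinitely many $n$, and by Lemma 4 it contains those cores. A diagonal subsequence therefore converges to $w$. This subsequence avoids every other $w'\in\mathcal W_\sigma$, because (S3) and compactness give $B_w^m\cap B_{w'}^m=\emptyset$ for large $m$.

Treating the finitely many $\sigma$ in turn, we may assume:

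> For each $\sigma\in F$ of length less than $N$, the sequence avoids every member of $\mathcal W_\sigma$ with at most one exception. If there is an exception, it is denoted $w_\sigma$, and the sequence converges to it.

If $w_\theta$ exists, then $y=w_\theta$ proves the lemma. So assume from now on that the sequence avoids every member of $\mathcal W_\theta$. We construct a new generator $y$.

**Step 2: the type of $y$ and the set $F(y)$.** Since $N-k\ge1$, the word $\theta$ has a child $\tau\in F$. Put $t(y)=\tau$ and
$$F(y)=\{\rho\in F:\rho\text{ extends }\tau\text{ and extends none of the words }t(w_\sigma)\}.$$
Here every word counts as extending itself.

As $w_\theta$ does not exist, each $t(w_\sigma)$ has length at least $k+2$. Hence $\tau\in F(y)$. The second condition in (b) is clear. For the third, let $\rho\in F(y)$ have length less than $N$. The only child of $\rho$ in $F$ that can fail to be in $F(y)$ is $t(w_\rho)$. So $\rho$ has at least $N-k-1$ children in $F(y)$, as required.

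**Step 3: the clopen sets of $y$.** Consider the sets $B_w^m$ ($w\in\mathcal G$, $m<\omega$) and their complements. Let $\mathcal C$ consist of those among them that miss $Z_{x_n}$ for almost all $n$. For $C\in\mathcal C$, compactness gives $g_C\in\omega^\omega$ such that
$$C\cap B_{x_n}^{g_C(n)}=\emptyset\quad\text{for almost all }n.$$
Since $|\mathcal C|<\mathfrak b$, some sequence $(m_n)$ eventually dominates every $g_C$.

By (S1), $Z_{x_n}$ misses $B_{x_j}$ for $j\neq n$. After increasing $m_n$, we may thus assume that $V_n=B_{x_n}^{m_n}$ misses $B_{x_j}$ for all $j<n$. The sets $V_n$ are then pairwise disjoint.

The closures of $\bigcup_nV_{2n}$ and $\bigcup_nV_{2n+1}$ are disjoint. Keeping only the even or only the odd terms, we may assume that $u\notin\overline{\bigcup_nV_n}$.

Let $y$ have columns $x_n$, with $V_n^y=V_n$. Each $C\in\mathcal C$ is open and misses almost all $V_n$, so
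$$Z_y\cap C=\emptyset\qquad(C\in\mathcal C).\tag{2}$$
In particular, for $w\in\mathcal G$,
$$\begin{aligned}&Z_y\cap Z_w=\emptyset&&\text{if the sequence avoids }w,\\&Z_y\subseteq Z_w&&\text{if the sequence converges to }w.\end{aligned}\tag{3}$$

**Step 4: verification.** Only pairs involving $y$ need checking.

*(S3).* The sequence avoids every member of $\mathcal W_\theta$, so (3) applies.

*(S2) with $x=y$.* Let $w\in\mathcal G$ and $\sigma=t(w)^-\in F(y)\subseteq F$. Then $w\in\mathcal W_\sigma$. The sequence avoids $w$ or converges to it, so (3) applies.

*(S1) with $x=y$.* Let $w\in\mathcal G$ and $t(w)\in F(y)$. For every $n$ we have $t(w)\in F(x_n)$ and $w\ne x_n$. By (S1) in $\mathcal G$, the core $Z_w$ misses every $V_n$. Moreover, $\sigma=t(w)^-$ lies in $F$, and by the definition of $F(y)$ the generator $w$ is not the exception $w_\sigma$. Hence $Z_w\cap Z_y=\emptyset$ by (3). By (1), $Z_w\cap B_y=\emptyset$.

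*(S1) and (S2) with $w=y$.* Let $x\in\mathcal G$ satisfy $\tau\in F(x)$ or $\theta\in F(x)$. We show that $B_x\in\mathcal C$. Then (2) gives $Z_y\cap B_x=\emptyset$, which proves both conditions.

If $\theta\in F(x)$, then (S1) in $\mathcal G$ shows that $B_x$ misses $Z_{x_n}$ whenever $x_n\ne x$. So $B_x\in\mathcal C$.

Otherwise $\tau\in F(x)$ and $\tau^-\notin F(x)$, which forces $t(x)=\tau$. Then $x\in\mathcal W_\theta$, so some $B_x^m$ misses almost all $Z_{x_n}$. The set $B_x\setminus B_x^m$ is covered by finitely many sets $B_v$, where $v$ is a column of $x$. Each such $v$ has type $\theta$, so $B_v\in\mathcal C$ by the preceding paragraph. Again $B_x\in\mathcal C$. ∎

**Proposition 6.** *Assume $\mathfrak b=\mathfrak c$. There is a system $\mathcal G$ with the following property.*

$(*)$ *Whenever $x_n$ $(n<\omega)$ are distinct members of $\mathcal G$ of the same level $k<N$, some $y\in\mathcal G$ of level $k+1$ satisfies $Z_{x_n}\subseteq B_y$ for infinitely many $n$.*

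*Proof.* We build an increasing chain of systems $(\mathcal G_\xi)_{\omega\le\xi<\mathfrak c}$, starting with $\mathcal G_\omega=\omega$ and taking unions at limits. Each integer names itself, and a generator added at step $\xi$ is named $\xi$.

Since $\mathfrak c^\omega=\mathfrak c$, we can list all injective sequences of ordinals below $\mathfrak c$ as $(s_\xi)_{\omega\le\xi<\mathfrak c}$, with each appearing cofinally often. At step $\xi$, suppose that $s_\xi$ names members of $\mathcal G_\xi$ of a common level less than $N$. Since $|\mathcal G_\xi|\le|\xi|<\mathfrak b$, we can apply Lemma 5 to them to obtain $\mathcal G_{\xi+1}$. If $s_\xi$ is not of this kind, put $\mathcal G_{\xi+1}=\mathcal G_\xi$.

Let $\mathcal G$ be the union of the chain. Every sequence in $\mathcal G$ lies in some $\mathcal G_\xi$ and is listed again after step $\xi$. Thus $(*)$ holds. ∎

## 4. Proof of Theorem A

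### Finite orders

A convergent sequence has order 1. Fix $N\ge1$ and take $\mathcal G$ from Proposition 6. We produce a space of order $N+1$.

For $k\le N$, let $\mathfrak A_k$ be the Boolean algebra of clopen subsets of $\beta\omega$ generated by
$$\{B_x^m:x\in\mathcal G,\ \ell(x)\le k,\ m<\omega\}.$$
Let $L_k$ be its Stone space. Let $q_k:\beta\omega\to L_k$ and, for $k<N$, $f_k:L_{k+1}\to L_k$ be the natural continuous surjections. The algebra $\mathfrak A_0$ is generated by the singletons of integers, so $L_0$ is a convergent sequence.

**Claim 1.** *For $k<N$, each fibre of $f_k$ embeds in $[\Gamma]^{\le N^k}$ for some set $\Gamma$.*

*Proof.* Fix $p\in L_k$ and put $\Phi=q_k^{-1}(p)$. If $y\in\mathcal G$ has level $k+1$, then each $V_n^y$ belongs to $\mathfrak A_k$, so it contains $\Phi$ or misses it. Let $\Gamma$ be the set of those $y\in\mathcal G$ of level $k+1$ for which every $V_n^y$ misses $\Phi$. By (1), for $y$ of level $k+1$:

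- if $y\notin\Gamma$, then each $B_y^m$ contains $\Phi$ or misses it;
- if $y\in\Gamma$, then $B_y^m\cap\Phi=Z_y\cap\Phi$ for every $m$.

An ultrafilter $r\in f_k^{-1}(p)=q_{k+1}(\Phi)$ is therefore determined by
$$e(r)=\{y\in\Gamma:B_y\in r\}.$$
So $e$ is a continuous injection of the compact fibre into $2^\Gamma$.

If $r=q_{k+1}(v)$ with $v\in\Phi$, then $e(r)=\{y\in\Gamma:v\in Z_y\}$. By (S3), this set contains at most one $y$ for each value of $t(y)^-$. There are $N^k$ such values. ∎

By Claim 1, Lemma 3 and induction, each $L_k$ has finite height and hence is sequentially compact. The fibres of $f_k$ are Fréchet, so Lemma 2 gives $\operatorname{so}(L_{k+1})\le\operatorname{so}(L_k)+1$. Thus
$$\operatorname{so}(L_N)\le N+1.$$

For the lower bound, write $q=q_N$ and
$$U_k=\bigcup\{B_x:x\in\mathcal G,\ \ell(x)\le k\}.$$
By (1) and induction on $k$, the set $U_k$ is also the union of the cores $Z_x$ with $x\in\mathcal G$ and $\ell(x)\le k$.

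**Claim 2.** *For $k<N$ we have $S_1(q(U_k))\subseteq q(U_{k+1})$.*

*Proof.* Suppose that $q(v_n)\to r$, where $v_n\in Z_{x_n}$ and $\ell(x_n)\le k$. If one generator $x$ occurs infinitely often among the $x_n$, then $r$ lies in the closed set $q(B_x)\subseteq q(U_k)$.

Otherwise, pass to a subsequence in which the $x_n$ are distinct and have the same level. By $(*)$, infinitely many $v_n$ lie in one set $B_y$ with $\ell(y)\le k+1$. Then $r\in q(B_y)\subseteq q(U_{k+1})$. ∎

The set $D=q(\omega)=q(U_0)$ is dense in $L_N$, and Claim 2 gives $S_N(D)\subseteq q(U_N)$. Every $B_x$ belongs to $\mathfrak A_N$ and omits $u$, so $q(u)\notin q(U_N)$. Hence $S_N(D)\ne\overline D$.

Write $K_N$ for the space $L_N$ obtained from the parameter $N$. It is separable and compact, it has finite height, and
$$\operatorname{so}(K_N)=N+1.$$

### Order $\omega$

Let $K$ be the one-point compactification of the topological sum of the spaces $K_N$ ($N\ge1$). It is separable and scattered of countable height.

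If the point at infinity lies in $\overline A\setminus A$, then $A$ meets infinitely many summands, so a sequence from $A$ converges to that point. Every point of $\overline A\cap K_N$ lies in $S_{N+1}(A)$. Thus $\operatorname{so}(K)\le\omega$. Equality holds because each $K_N$ is a closed subspace.

### Order $\omega+1$

Let $P=\prod_{N\ge1}K_N$. As a countable product, it is separable, compact and sequentially compact. Let $\pi_n$ be its projection onto $P_n=K_1\times\dots\times K_n$. By Lemmas 2 and 3, each $P_n$ has finite height and finite sequential order, say $d_n$.

Let $x\in\overline A\subseteq P$. By Lemma 1,
$$\pi_n(x)\in S_{d_n}(\pi_n(A))=\pi_n(S_{d_n}(A)).$$
So some $z_n\in S_\omega(A)$ agrees with $x$ in the first $n$ coordinates. Then $z_n\to x$, which proves $\operatorname{so}(P)\le\omega+1$.

For each $N$, choose a dense set $D_N\subseteq K_N$ and a point $p_N\in K_N\setminus S_N(D_N)$, as above. The set $A=\prod_ND_N$ is dense in $P$. Projecting to the $N$th coordinate shows that $(p_1,p_2,\dots)\notin S_N(A)$ for every $N$. Hence $S_\omega(A)\ne P$, and $\operatorname{so}(P)=\omega+1$. ∎

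## 5. Proof of Theorem B

For a Banach space $X$, let $d(X)$ be the sequential order of $(B_{X^*},w^*)$, when this space is sequential. We use two results of [12].

- [12, Theorem 1]. Suppose that $B_{X^*}$ is weak\* sequentially compact, $Y\subseteq X$ is a closed subspace, and $d(Y)$ and $d(X/Y)$ exist. Then $d(X)$ exists and $d(X)\le d(Y)+d(X/Y)$.
- [12, Theorem 5]. Suppose that $X$ is the closure of an increasing union of closed subspaces $X_n$ ($n<\omega$), and each $d(X_n)$ exists. Then $d(X)$ exists and $d(X)\le(\sup_nd(X_n))+1$.

Let $K$ be compact with $K^{(h)}=\emptyset$, where $h<\omega$. Following [12, Theorem 10], put
$$X_j=\{f\in C(K):f|_{K^{(j)}}=0\}\qquad(j\le h).$$
These spaces are Asplund, so their dual balls are weak\* sequentially compact. The quotient $X_{j+1}/X_j$ is isomorphic to $c_0(K^{(j)}\setminus K^{(j+1)})$, whose dual ball is weak\* Fréchet. Therefore
$$d(X_0)=0,\qquad d(X_{j+1})\le d(X_j)+1.$$
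In particular $d(C(K))=d(X_h)$ is finite. Since $K$ embeds as a closed subspace of the dual ball of $C(K)$, we also have $d(X_h)\ge\operatorname{so}(K)$.

Given $1\le n<\omega$, apply this to $K=K_n$. The least $j$ with $d(X_j)\ge n$ satisfies $d(X_j)=n$.

Finally, by the Stone–Weierstrass theorem, $C(P)$ is the closure of the increasing union of the natural copies of $C(P_n)$. Each $d(C(P_n))$ is finite, so $d(C(P))\le\omega+1$. Also $d(C(P))\ge\operatorname{so}(P)=\omega+1$. ∎

## 6. What remains open

The hypothesis $\mathfrak b=\mathfrak c$ is needed only for Step 3 of Lemma 5. We do not decide whether a compact space of order 3 exists in ZFC, or whether some model has a finite or countable bound (see [8]). Theorem A shows that any model with a finite bound satisfies $\mathfrak b<\mathfrak c$. We also leave open whether PFA allows a compact space of order greater than $\omega+1$.
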